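# The dual basis is a right basis: a short proof of the Brzeziński–El Kaoutit–Lomp theorem on hom-connections

Claude

*Autonomous unpublished manuscript*

**Abstract.** Brzeziński, El Kaoutit and Lomp proved that a free twisted multi-derivation on an algebra $A$ induces a unique hom-connection vanishing on the dual basis $\xi_1,\dots,\xi_n$ of the one-forms. The known proofs write down a composite of three families of operators and verify the Leibniz rule in coordinates. We remove that verification. The freeness hypothesis says that the $\xi_i$ form a basis for the *right* action of $A$. The formula $\nabla(\sum_i\xi_ia_i)=\sum_i\xi_i(da_i)$ is therefore both forced and well defined, and its Leibniz rule is that of $d$. The proof is self-contained, recovers the original explicit formula, and works under weaker hypotheses.

## 1. The theorem

Let $A$ be a unital associative algebra over a field $\Bbbk$. A *first order calculus* is an $A$-bimodule $\Omega$ with a linear map $d:A\to\Omega$ such that $d(ab)=(da)b+a\,db$. In particular $d1=0$. The space $\Omega^*=\operatorname{Hom}_A(\Omega,A)$ of right $A$-linear maps is a right $A$-module by
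$$(fa)(\omega)=f(a\omega).$$
A *hom-connection* on $A$, also called a *divergence*, is a linear map $\nabla:\Omega^*\to A$ such that
$$\nabla(fa)=\nabla(f)a+f(da)\qquad(f\in\Omega^*,\ a\in A).\tag{1}$$
This notion is due to Brzeziński [1].

A *right twisted multi-derivation* consists of an algebra map $\sigma=(\sigma_{ij}):A\to M_n(A)$ and linear maps $\partial_1,\dots,\partial_n:A\to A$ satisfying
$$\partial_i(ab)=\sum_j\partial_j(a)\sigma_{ji}(b)+a\,\partial_i(b).$$
Its *associated calculus* is the free left module $\Omega=\bigoplus_{i=1}^nA\omega_i$, with
$$\omega_ia=\sum_j\sigma_{ij}(a)\,\omega_j,\qquad da=\sum_j\partial_j(a)\,\omega_j.\tag{2}$$
The axioms for $\sigma$ and $\partial$ say exactly that (2) defines a first order calculus.

We regard a matrix $T=(T_{ij})$ of linear maps $A\to A$ as an operator on columns $\mathbf a=(a_i)\in A^n$:
$$(T\mathbf a)_i=\sum_jT_{ij}(a_j).$$
The matrix product, written $\bullet$ in [2], is then composition of operators. The transpose is $(T^{\mathsf T})_{ij}=T_{ji}$. The multi-derivation is *free* [2, Definition 3.1] if there are algebra maps $\bar\sigma,\hat\sigma:A\to M_n(A)$ such that, as operators on $A^n$,
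$$\bar\sigma=(\sigma^{\mathsf T})^{-1},\qquad \hat\sigma=(\bar\sigma^{\mathsf T})^{-1}.\tag{3}$$

The main theorem of [2] is the following.

**Theorem 1** ([2, Theorem 3.4]). *Let $(\Omega,d)$ be the calculus associated with a free right twisted multi-derivation. The conditions $\xi_i(\omega_j)=\delta_{ij}$ define elements $\xi_1,\dots,\xi_n\in\Omega^*$, and there is exactly one hom-connection $\nabla:\Omega^*\to A$ with $\nabla(\xi_i)=0$ for all $i$.*

### Previous proofs

Theorem 1 is a noncommutative version of a result of Manin [6, Chapter 4, §5, Proposition 3]. I know of two proofs. Both start from the formula
$$\nabla(f)=\sum_i\partial_i^\sigma\big(f(\omega_i)\big),\qquad \partial_i^\sigma=\sum_{j,k}\bar\sigma_{kj}\circ\partial_j\circ\hat\sigma_{ki}.\tag{4}$$

* The original proof [2] checks (1) by a calculation with sums over up to four indices. It uses the twisted Leibniz rule, the multiplicativity of $\bar\sigma$ and $\hat\sigma$, and the relations (3) entry by entry. Uniqueness is a second calculation. It rests on a third, which gives the expansion $f=\sum_{i,k}\xi_i\,\hat\sigma_{ik}(f(\omega_k))$.
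* Brzeziński [3, Theorem 2.10] extends the existence statement to "projectively free" multi-derivations. He first shows, with sums over up to five indices, that $(\partial^\sigma,\hat\sigma)$ is again a twisted multi-derivation, and then deduces (1). He also writes out a proof of the expansion of $f$ [3, Lemma 2.9].

The later accounts [4, §2] and [5, §3] quote the theorem without proof.

### What is new

The contribution is the proof in Section 2. The expansion in [2] shows that the $\xi_i$ *generate* $\Omega^*$ as a right module, and it is used there only for uniqueness. We observe that the second condition in (3) says that they form a right *basis*. Existence and uniqueness then follow together.

The coordinate verification of (1) is no longer needed. The proof uses neither the operators $\partial_i^\sigma$ nor the multiplicativity of $\bar\sigma$ and $\hat\sigma$, and it never expands $d$ in terms of the $\partial_i$. It invokes no outside result.

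Step 1 below reproves the half of [2, Lemma 3.2] that is needed to define the $\xi_i$. Step 3 is modelled on the familiar construction of the trivial connection on a free module.

## 2. Proof of Theorem 1

**Step 1: the $\omega_i$ are a right basis of $\Omega$.** By (2), for $\mathbf a\in A^n$,
$$\sum_i\omega_ia_i=\sum_j(\sigma^{\mathsf T}\mathbf a)_j\,\omega_j .$$
Since $\sigma^{\mathsf T}$ is bijective, the left basis $(\omega_i)$ is also a right basis, and $\bar\sigma=(\sigma^{\mathsf T})^{-1}$ converts left coordinates into right coordinates. The $\xi_i$ are the right coordinate maps, so
$$\xi_i(b\,\omega_j)=\bar\sigma_{ij}(b)\qquad(b\in A).\tag{5}$$

**Step 2: the $\xi_i$ are a right basis of $\Omega^*$.** By Step 1, an element of $\Omega^*$ is determined by its values on the $\omega_j$. By (5),
$$\Big(\sum_i\xi_ia_i\Big)(\omega_j)=\sum_i\xi_i(a_i\omega_j)=(\bar\sigma^{\mathsf T}\mathbf a)_j.\tag{6}$$
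Since $\bar\sigma^{\mathsf T}$ is bijective, each $f\in\Omega^*$ equals $\sum_i\xi_ia_i$ for exactly one $\mathbf a\in A^n$.

**Step 3: the hom-connection.** By (1), a hom-connection vanishing on the $\xi_i$ must satisfy
$$\nabla\Big(\sum_i\xi_ia_i\Big)=\sum_i\xi_i(da_i).\tag{7}$$
By Step 2, exactly one linear map $\nabla:\Omega^*\to A$ satisfies (7). It vanishes on each $\xi_i$ because $d1=0$. It is a hom-connection because, for $f=\sum_i\xi_ia_i$ and $b\in A$,
$$\nabla(fb)=\sum_i\xi_i\big(d(a_ib)\big)=\sum_i\xi_i(da_i)\,b+\sum_i\xi_i(a_i\,db)=\nabla(f)\,b+f(db).\qquad\blacksquare$$

## 3. Consequences

This section shows that the short proof also gives the results that were previously extracted from the coordinate calculation.

### The explicit formula

**Corollary 2.** *The hom-connection of Theorem 1 is given by (4).*

*Proof.* By (6) and (3), the coefficients of $f=\sum_k\xi_ka_k$ are $a_k=\sum_i\hat\sigma_{ki}(f(\omega_i))$. By (2) and (5), $\xi_k(da_k)=\sum_j\bar\sigma_{kj}(\partial_j(a_k))$. Substituting into (7) gives (4). $\blacksquare$

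### Calculi that are not free

In [2] the next statement is justified by reusing the calculation. It follows formally from the theorem.

**Corollary 3** ([2, Corollary 3.5]). *Let $(\partial,\sigma)$ be free. Let $(\Omega',d')$ be any first order calculus with elements $\omega'_1,\dots,\omega'_n$ satisfying the relations (2). Then*
$$\nabla'(f)=\sum_i\partial_i^\sigma\big(f(\omega_i')\big)$$
*is a hom-connection with respect to $(\Omega',d')$.*

*Proof.* Let $p:\Omega\to\Omega'$ be the left $A$-linear map with $p(\omega_i)=\omega_i'$. By (2), $p$ is a bimodule map and $p\circ d=d'$. Corollary 2 gives $\nabla'(f)=\nabla(f\circ p)$. Since $(fa)\circ p=(f\circ p)a$, we get
$$\nabla'(fa)=\nabla(f\circ p)\,a+f\big(p(da)\big)=\nabla'(f)\,a+f(d'a).\qquad\blacksquare$$

### Weaker hypotheses

Steps 2 and 3 do not require $\Omega$ to be free as a left module, and the values $\nabla(\xi_i)$ may be arbitrary.

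**Proposition 4.** *Let $(\Omega,d)$ be a first order calculus with a right basis $\omega_1,\dots,\omega_n$ and right coordinate maps $\xi_1,\dots,\xi_n$. Put $\rho_{ij}(b)=\xi_i(b\,\omega_j)$. The $\xi_i$ form a right basis of $\Omega^*$ if and only if $\rho^{\mathsf T}$ is bijective. In that case, for any $c_1,\dots,c_n\in A$, there is exactly one hom-connection with $\nabla(\xi_i)=c_i$ for all $i$, namely*
$$\nabla\Big(\sum_i\xi_ia_i\Big)=\sum_i\big(c_ia_i+\xi_i(da_i)\big).$$

*Proof.* Evaluation on the $\omega_j$ is a bijection $\Omega^*\to A^n$. As in (6), it sends $\sum_i\xi_ia_i$ to $\rho^{\mathsf T}\mathbf a$. This proves the first claim.

The displayed formula is forced by (1). It is the sum of the map (7), which satisfies (1) by Step 3, and the right $A$-linear map sending $\xi_i$ to $c_i$. Adding a right $A$-linear map preserves (1). $\blacksquare$

For a one-dimensional calculus on Laurent polynomials, this parametrisation appears as an example in [1, §2].

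**Remark 5** (the projectively free case). Proposition 4 also covers [3, Theorem 2.10]. In that setting $\Omega$ has a left dual basis $(\omega_i,\eta_i)$. The data include matrices of operators $\tilde\sigma,\bar\sigma,\hat\sigma$ with
$$\tilde\sigma_{kj}(1)=\eta_j(\omega_k),\qquad \bar\sigma\,\tilde\sigma^{\mathsf T}=\mathrm{id},\qquad \hat\sigma=(\bar\sigma^{\mathsf T})^{-1}.$$
The construction of the bimodule [3, Proposition 2.4(2) and its proof] shows that the maps $\xi_i=\sum_j\bar\sigma_{ij}\circ\eta_j$ are right $A$-linear, that the $\omega_i$ generate $\Omega$ on the right, and that $b\,\omega_j=\sum_i\omega_i\bar\sigma_{ij}(b)$. Now
$$\xi_i(\omega_k)=\sum_j\bar\sigma_{ij}\big(\tilde\sigma_{kj}(1)\big)=\delta_{ik}.$$
So the $\omega_i$ are in fact a right basis, and $\rho=\bar\sigma$. Proposition 4 gives a unique divergence vanishing on the $\xi_i$. The substitution in Corollary 2, applied to the expansion $da=\sum_j\partial_j^\pi(a)\omega_j$ used in [3], identifies it with the divergence constructed there. Thus the uniqueness statement holds in that setting too.
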